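\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Ha}{\mathcal H}
\newcommand{\M}{\mathbf M}
\newcommand{\pr}{\mathsf p}
\newcommand{\sa}{\mathsf a}
\newcommand{\sd}{\mathsf d}
\newcommand{\sn}{\mathsf n}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Fill}{Fill}

\title{The strict $BV$ relaxed area in every dimension and codimension:
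a Plateau problem with slices of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $n,m\geq2$ we characterize the bounded maps $u:\Om\subset\R^n\to\R^m$ whose graph has finite relaxed area in the strict $BV$-convergence. We then identify the relaxed area with the value of a Plateau problem, posed among the Cartesian currents which complete the graph of $u$ and have two-dimensional slices of genus zero. The identity holds whenever this problem has a competitor, and we determine when it does. It covers maps of class $W^{1,2}$ away from a closed set of codimension two, piecewise Lipschitz maps, Sobolev maps into closed curves, and maps with finitely many values. For maps in $W^{1,m-1}(\Om;\Sph^{m-1})$, $m\geq3$, we obtain an explicit formula, which also gives the $L^1$-relaxed area.
\end{abstract}

\noindent{\bf AMS (MOS) 2020 subject classification:} 49J45, 49Q05, 49Q15, 49Q20, 28A75.

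\section{Introduction}
Let $n,m\geq2$ and let $\Om\subset\R^n$ be a bounded open set. The graph of a map $v\in C^1(\Om;\R^m)$ has area
\[
\A(v;\Om)=\int_\Om\sqrt{\det(I+\nabla v^T\nabla v)}\,dx,
\]
where the integrand is the Euclidean norm of the vector of all minors of $\nabla v$. We are concerned with its extension to $u\in BV(\Om;\R^m)$ given by
\[
\Ab_{BV}(u;\Om):=\inf\Big\{\liminf_{k\to\infty}\A(v_k;\Om):\ v_k\in C^1\cap BV,\ v_k\to u\text{ strictly}\Big\}.
\]
Strict convergence means that $v_k\to u$ in $L^1$ and $|Dv_k|(\Om)\to|Du|(\Om)$. Dropping the second condition gives the smaller functional $\Ab_{L^1}$, which is nonlocal, as shown by Acerbi and Dal Maso \cite{AD}.

For $n=m=2$, Bellettini, Carano and Scala \cite{BCS} proved that
\begin{equation}\label{eq:BCS}
\Ab_{BV}(u;\Om)=\int_\Om\sqrt{1+|\nabla u|^2}\,dx+|{\rm Det}\nabla u|(\Om)
\end{equation}
if $u\in W^{1,1}(\Om;\Sph^1)$ and the last term is finite. They also treated the symmetric triple junction, and left open the passage to higher dimension and codimension. Carano and Mucci \cite{CM} extended \eqref{eq:BCS} to every $n$. In the plane there are formulas for piecewise Lipschitz maps \cite{BCS2} and for $0$-homogeneous maps \cite{Ca}, and Scala \cite{Sc} proved that $\Ab_{BV}(u;\cdot)$ is a measure. Mucci and Scala \cite{MS} transferred several of these formulas to other polyconvex integrands.

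In all these results $n=2$ or $m=2$. For $n=m=3$ the set function $\Ab_{BV}(u;\cdot)$ need not be subadditive \cite{CM}, so a general formula has to involve a global minimum problem. The obvious candidate is the least mass of a current completing the graph of $u$. This is a lower bound, but it is not the right value, as the double-eight map shows \cite{Mu,Sc}. In this paper we identify the missing constraint. Throughout,
\[
u\in BV(\Om;\R^m)\cap L^\infty(\Om;\R^m).
\]

A \emph{completion} of $u$ is an integer rectifiable $n$-current without boundary in $\Om\times\R^m$, made of the graph of $u$, with jumps filled by segments, and of a part whose tangent planes contain at least two vertical directions. This class, denoted by $\mathcal T_u$, comes from \cite{Mu,MS}; see Definition \ref{def:completion}.

Let $T\in\mathcal T_u$ and let $S\subset\Om$ be a convex polygon. For almost every translate of $S$, the graph of $u$ over $\partial S$, with jumps filled by segments, is a closed curve $\Gamma_S$. It bounds the slice $T|_S$ of $T$ over $S$. Let $\gamma_S$ and $T_S$ be the projections of $\Gamma_S$ and $T|_S$ on $\R^m$. By a \emph{disc} we mean a Lipschitz map defined on the unit disc $\mathbb D$, and sequences of discs are understood to be uniformly bounded. Set
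\begin{align*}
P(T;S)&:=\inf\Big\{\liminf_{j\to\infty}\area(\phi_j):\ \phi_j\text{ discs spanning }\gamma_S,\ \phi_{j\#}\cur{\mathbb D}\rightharpoonup T_S\Big\},\\
\mathcal P(T)&:=\sup_S\frac1{\Ha^2(S)}\int_{\{x:\,x+S\subset\Om\}}P(T;x+S)\,dx.
\end{align*}
Section \ref{sec:prel} contains the preliminaries. In Section \ref{sec:domain} we determine the domain of the relaxed area.

\begin{Theorem}\label{thm:domain}
There is $C=C(n,m)$ such that, for every bounded $u\in BV(\Om;\R^m)$,
\[
\frac12\inf_{T\in\mathcal T_u}\big(\M(T)+\mathcal P(T)\big)\leq\Ab_{BV}(u;\Om)\leq C\inf_{T\in\mathcal T_u}\big(\M(T)+\mathcal P(T)\big).
\]
In particular, $\Ab_{BV}(u;\Om)<\infty$ if and only if $\mathcal P(T)<\infty$ for some completion $T$.
\end{Theorem}

We say that $T\in\mathcal T_u$ has \emph{genus zero} if, for almost every translate of every convex polygon $S$, the slice $T|_S$ is a weak limit of discs in $\R^{n+m}$ spanning $\Gamma_S$ whose areas tend to $\M(T|_S)$.

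The existence of such a completion depends on a property of the planar restrictions of $u$. Let $P(u;S)$ be the infimum of the areas of the discs spanning $\gamma_S$. Given a completion $T$, for almost every plane $E$ of a given direction let $\sa_E(A)$ be the area, counted with multiplicity, swept in $\R^m$ by the part of $T|_E$ above $A\subset E$. We say that $u$ has \emph{no diffuse handles} if, for every unit square $S$ centered at $0$ and almost every plane $E$ parallel to $S$, there is a finite purely atomic measure $\alpha_E$ with
\begin{equation}\label{eq:H}
P(u;x+hS)\leq(\sa_E+\alpha_E)(x+hS)
\end{equation}
for all $h=2^{-j}$ and almost every $x\in E$ such that $x+hS\subset\Om$. This property does not depend on $T$ (Lemma \ref{lem:atomic}).

In Section \ref{sec:formula} we prove our main result. The condition $m\geq3$ is no restriction, because a map into $\R^2$ has the same relaxed area when regarded as a map into $\R^3$.

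\begin{Theorem}\label{thm:main}
Let $n\geq2$, $m\geq3$, and let $u\in BV(\Om;\R^m)$ be bounded. Then
\begin{equation}\label{eq:main}
\Ab_{BV}(u;\Om)=\inf\big\{\M(T):\ T\in\mathcal T_u\text{ has genus zero}\big\}
\end{equation}
whenever the right-hand side is finite. This happens if and only if $\Ab_{BV}(u;\Om)<\infty$ and $u$ has no diffuse handles. Moreover, \eqref{eq:main} holds, with both sides possibly infinite, in each of the following cases:
\begin{itemize}
\item[(a)] outside a relatively closed set of $\sigma$-finite $\Ha^{n-2}$ measure, $u$ is locally either of class $W^{1,2}$ or Lipschitz on both sides of a $C^1$ hypersurface;
\item[(b)] $u$ takes finitely many values, or $u\in W^{1,1}(\Om;\mathcal C)$ for a closed embedded $C^1$ curve $\mathcal C\subset\R^m$.
\end{itemize}
\end{Theorem}

Case (b) contains all the maps studied in \cite{BCS}, and their analogues in every dimension and codimension.

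In Section \ref{sec:spheres} we evaluate \eqref{eq:main} for sphere-valued maps. If $n\geq m$ and $u\in W^{1,m-1}(\Om;\Sph^{m-1})$, the boundary of the graph of $u$ has the form $\mathbb P_u\times\cur{\Sph^{m-1}}$, where $\mathbb P_u$ is the $(n-m)$-current of the topological singularities \cite{GMS}. Let $\omega_m$ be the volume of the unit ball of $\R^m$.

\begin{Theorem}\label{thm:spheres}
Let $n\geq m\geq3$ and $u\in W^{1,m-1}(\Om;\Sph^{m-1})$. Then
\begin{equation}\label{eq:spheres}
\Ab_{BV}(u;\Om)=\Ab_{L^1}(u;\Om)=\A(u;\Om)+m\omega_m\inf_R\int r^{m-1}\,d\|R\|(x,r),
\end{equation}
where $R$ ranges over the locally integer rectifiable $(n-m+1)$-currents in $\Om\times(0,\infty)$, supported in $\{r\leq1\}$, with $\partial R=\mathbb P_u\times\delta_1$. In particular, for $u_V(x)=x/|x|$ in $B_\ell\subset\R^n$, $n\geq3$, and every $\ell>0$, both relaxed areas equal
\[
\A(u_V;B_\ell)+n\omega_n\inf\Big\{\int_0^\ell r^{n-1}\sqrt{1+\dot r^2}\,dt:\ r\in{\rm Lip}([0,\ell];[0,1]),\ r(0)=1\Big\}.
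\]
\end{Theorem}

The recovery sequences are built on cell complexes in the source and in the target. We use the deformation theorem in the form given by White \cite{Wh2}, and his use of the Hurewicz theorem to replace currents by maps in dimension at least three \cite{Wh1}. Only the two-dimensional cells escape this argument, which explains the genus constraint. Their treatment is related to the description of planar Plateau areas by words in a free group \cite{Nie,CS}. The resulting graphs are staircases, which we flatten on the tangent planes of $T$, in the spirit of \cite{Al}. For the opposite inequality in \eqref{eq:main} we show that the area lost by cancellation lies above a rectifiable set of codimension two. We make this area part of the limit current, and conclude by a Baire argument.

We do not claim that the infimum in \eqref{eq:main} is attained, and we do not treat unbounded maps. For a map with diffuse handles our results give the relaxed area only up to the constants of Theorem \ref{thm:domain}.

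\section{Preliminaries}\label{sec:prel}
We refer to \cite{AFP} for $BV$ functions and to \cite{Fe,GMS} for currents. The letter $C$ denotes constants depending only on $n,m$. Narrow convergence of positive measures means weak* convergence together with convergence of the total masses. We fix a closed ball $\B\subset\R^m$ containing the values of $u$. When a completion is given, we take $\B$ so large that it is supported in $\Om\times\B$.

We use Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} also in this form: if Lipschitz surfaces converge as currents to $R$ and their areas tend to $\M(R)$, then every bounded continuous parametric integral converges.

For an integral $k$-cycle $R$ in $\B$, $\Fill(R)$ is the least mass of an integral current with boundary $R$. We have $\Fill(R)\leq C\M(R)^{(k+1)/k}$. For cycles, $\Fill(R_j)\to0$ is equivalent to convergence to zero in the integral flat norm and, if the masses are bounded, to weak convergence to zero.

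\subsection{Strict $BV$-convergence and completions}
Let $Z=\Om\times\R^m$, let $\pr:Z\to\Om$ be the projection, and let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\R^m$. An $n$-vector of $\R^{n+m}$ is written
\[
\xi=\sum_{I\subset\{1,\dots,m\}}\xi_I\wedge\varepsilon_I,\qquad\xi_I\in\Lambda_{n-|I|}\R^n,
\]
and $\xi_{(k)}$ is the sum of the terms with $|I|=k$. If $\xi\neq0$ is simple, so is each $\xi_I$. Its \emph{vertical dimension} is the dimension of the intersection of its plane with $\{0\}\times\R^m$; this is the least $k$ with $\xi_{(k)}\neq0$. We identify $\xi_{(0)}$ with a number and $\xi_{(1)}$ with a matrix, so that the graph $G_v$ of a smooth map gives $1$ and $\nabla v$. The same notation is used for the components of a current.

\begin{Definition}[\textbf{Completion}]\label{def:completion}
$\mathcal T_u$ is the class of integer rectifiable $n$-currents $T$ in $Z$, with finite mass, bounded support and no boundary in $Z$, such that for all $\varphi\in C_c(Z)$
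\begin{equation}\label{eq:lift}
\int\varphi\,dT_{(0)}=\int_\Om\varphi(x,u)\,dx,\qquad
\int\varphi\,dT_{(1)}=\int_\Om\int_0^1\varphi(x,tu^++(1-t)u^-)\,dt\,dDu .
\end{equation}
Here $u^\pm$ are the traces on the jump set, and the approximate limit elsewhere.
\end{Definition}

Jerrard and Jung \cite{JJ} proved that, if $v_k\in W^{1,1}$ and $v_k\to u$ strictly, then $\int\varphi(x,v_k)\nabla v_k\,dx$ tends to the last integral in \eqref{eq:lift}.

Write $v_k\rightsquigarrow T$ if the maps $v_k:\Om\to\B$ are locally Lipschitz, have bounded areas, converge strictly to $u$, and $G_{v_k}\rightharpoonup T$. Put
\[
\Ab(T):=\inf\big\{\liminf_k\A(v_k;\Om):v_k\rightsquigarrow T\big\}\geq\M(T).
\]
By a diagonal argument the infimum is attained when finite, and $\Ab$ is weakly lower semicontinuous. Projection on $\B$ increases neither the area nor the variation, and locally Lipschitz maps can be smoothed with an arbitrarily small $W^{1,2}$ error on their distance and an arbitrarily small $L^1$ error on all minors. Thus the Federer--Fleming compactness theorem and \cite{JJ} give
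\begin{equation}\label{eq:infT}
\Ab_{BV}(u;\Om)=\inf\big\{\Ab(T):T\in\mathcal T_u,\ {\rm spt}\,T\subset\Om\times\B\big\}.
\end{equation}

\subsection{Slices}
Let $T\in\mathcal T_u$ and let $\sigma$ be an oriented convex polytope. Slicing $T\times\cur\sigma$ by $(x,y,s)\mapsto x-s$ \cite[4.3]{Fe} defines an integral current $T|_\sigma$ for almost every translate of $\sigma$ contained in $\Om$. Statements about slices always refer to almost every translate. The operation is additive in $\sigma$ and commutes with the boundary. We denote by $T_\sigma$ the projection of $T|_\sigma$ on $\R^m$.

By \eqref{eq:lift} and the slicing theory of $BV$ functions \cite[Section 3.11]{AFP}, the slice over a point $x$ is $\delta_{(x,u(x))}$. The slice over a segment is the graph of $u$ with its jumps filled, which we call the completed graph.

The second part of the next lemma is the inheritance property used in \cite{BCS,BCS2}.

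\begin{Lemma}[\textbf{Inheritance}]\label{lem:inherit}
Let $v_k\rightsquigarrow T$. Along a subsequence, for almost every translate of $\sigma$, the graphs of $v_k|_\sigma$ tend to $T|_\sigma$ in the flat norm. If $\sigma$ is a segment, they have equi-Lipschitz parametrizations converging uniformly to a parametrization of the completed graph.
\end{Lemma}
\begin{proof}
The currents $G_{v_k}$ converge locally in the flat norm, and this convergence passes to almost every slice along a subsequence.

Let $\sigma$ be a segment of direction $e$. By Reshetnyak's theorem, $|D_ev_k|(\Om)\to|D_eu|(\Om)$. We may assume that $v_k\to u$ in $L^1$ on almost every line parallel to $e$. The variations on these lines are lower semicontinuous and their integrals converge. So they converge in $L^1$ and, along a subsequence, almost everywhere. On almost every segment $[t_0,t_1]$ we therefore have $v_k(t)\to u(t)$ and
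\[
s_k(t):=t+{\rm Var}(v_k;[t_0,t])\to s(t):=t+{\rm Var}(u;[t_0,t])
\]
at all continuity points of $u$, the endpoints included. Parametrize the graphs by $s_k$. A uniform limit is $1$-Lipschitz and passes through $(t,u(t))$ at time $s(t)$. It crosses each jump in a time equal to the length of the jump, hence along the segment.
\end{proof}

Two closed curves of length at most $L$ and at uniform distance $d$ are joined by an annulus of area at most $dL$, and a change of parametrization costs no area. We call such an annulus a \emph{collar}. In higher dimension we use the following result.

\begin{Theorem}[\textbf{White} \cite{Wh1}]\label{thm:white}
Let $k\geq3$ and let $g:\Sph^{k-1}\to\R^m$ be Lipschitz. The infimum of the $k$-volumes of the Lipschitz extensions of $g$ to the ball is $\Fill(g_\#\cur{\Sph^{k-1}})$.
\end{Theorem}

Hence two Lipschitz maps of $\Sph^{k-1}$, $k\geq3$, whose currents are close in the flat norm are joined by a collar of small volume. Indeed, a homotopy of zero volume makes both constant on a small cap. Join the two caps through a segment; what remains of the cylinder is a ball.

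\subsection{Plateau areas}
For $T\in\mathcal T_u$ and $\Lambda=0,1,2,\dots$ let
\[
P_\Lambda(S):=\inf\big\{\area(\phi)+\Lambda\Fill(\phi_\#\cur{\mathbb D}-T_S):\ \phi\text{ a disc in }\B\text{ spanning }\gamma_S\big\}.
\]
Then $P_0(S)=P(u;S)$ and $P_\Lambda(S)\uparrow P_\infty(S):=P(T;S)$. These functions are set equal to zero when $S\not\subset\Om$. They are measurable with respect to translations, since for finite $\Lambda$ they depend continuously on $\gamma_S$ and $T_S$.

Let $S_0,\dots,S_N$ be the faces of a possibly degenerate three-dimensional convex polytope $\tau\subset\Om$. Gluing discs along common edges gives, for $\Lambda<\infty$ and every $i$,
\begin{equation}\label{eq:tri}
P_\Lambda(S_i)\leq\sum_{j\neq i}P_\Lambda(S_j)+\Lambda\M(T_\tau).
\end{equation}
The same holds without the last term, and also for $\Lambda=\infty$, if $S_1,\dots,S_N$ form a subdivision of $S_0$.

From now on $h$ ranges over the numbers $2^{-j}$, and the parallelograms called $S$ in expressions like $x+hS$ are centered at $0$.

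\begin{Lemma}[\textbf{Limit measures}]\label{lem:measures}
Let $\mathcal P(T)<\infty$.
\begin{itemize}
\item[(i)] For every parallelogram $S$ and $0\leq\Lambda\leq\infty$, the measures $h^{-2}P_\Lambda(x+hS)\,dx$ converge narrowly to a measure $\nu^S_\Lambda$ as $h\to0$. Moreover $\nu^S_\Lambda\uparrow\nu^S_\infty$.
\item[(ii)] If $S$ is a unit square, the same convergence holds on almost every plane $E$ parallel to $S$. The limits $\nu_{\Lambda,E}$ satisfy $\nu^S_\Lambda=\int\nu_{\Lambda,E}\,dE$ and
\begin{equation}\label{eq:dom}
P_\Lambda(x+hS)\leq\nu_{\Lambda,E}(x+hS)\qquad\text{for a.e. }x\in E.
\end{equation}
\item[(iii)] There is a measure $\mu$ with $\mu(\Om)\leq C\mathcal P(T)$ and $\nu^S_\infty\leq\mu$ for every unit square $S$.
\end{itemize}
\end{Lemma}
\begin{proof}
Call $\nu_h$ the measures in (i). Let $h'<h$, and let $\psi\geq0$ be continuous with compact support in $\{x:x+hS\subset\Om\}$. Subdivision gives
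\[
\int\psi\,d\nu_h\leq\int(h'/h)^2\sum_b\psi(x-b)\,d\nu_{h'}(x),
\]
where $b$ runs over the centers of the pieces of $hS$. So the masses increase as $h$ decreases, and they are bounded by $\mathcal P(T)\Ha^2(S)$. If $\nu$ is a weak* cluster point, $\nu_h$ is bounded by the convolution of $\nu$ with the uniform probability on $hS$. Hence any two cluster points bound each other, and $\nu_h(\Om)\leq\nu(\Om)$. This proves narrow convergence. The masses are monotone in both $h$ and $\Lambda$, so $\nu^S_\Lambda\uparrow\nu^S_\infty$.

The same argument applies in almost every plane, where the convolution bound is \eqref{eq:dom}. Dominated convergence gives the disintegration.

For (iii), fix $\Lambda<\infty$ and write $\nu^{a,b}$ for the measure associated with the parallelogram of sides $a,b$. We have $\nu^{a,jb}\leq j\nu^{a,b}$ for $j\in\mathbb N$, and $\nu^{2a,2b}=4\nu^{a,b}$. Hence $\nu^{2a,b}=\nu^{a,2b}=2\nu^{a,b}$. Apply \eqref{eq:tri} to a prism with edge $ha$ over a triangle of sides $hb,hc,h(b+c)$. The last term has integral $O(h^3)$, so
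\[
\nu^{a,b+c}\leq\nu^{a,b}+\nu^{a,c}
\]
up to a measure of mass at most $\mathcal P(T)|b\wedge c|$, which comes from the two triangles. Replacing $a$ by $2^ja$ and dividing by $2^j$ removes this error. It follows that $\nu^{a,tb}\leq|t|\nu^{a,b}$, first for dyadic $t$ and then, by the bound on the masses, for all $t$. Thus $\nu^{a,b}\leq\sum_{i,j}|a_i||b_j|\nu^{e_i,e_j}$. Let $\Lambda\to\infty$.
\end{proof}

For a unit square $S$ put $\sa^S=\int\sa_E\,dE$. We say that a Borel set $\Sigma\subset\Om$ \emph{carries the handles of $T$} if $\nu^S_\infty\leq\sa^S$ on $\Om\setminus\Sigma$ for every unit square $S$.

If $T$ has genus zero, Reshetnyak's theorem applied to the discs in the definition gives $P(T;S)\leq\sa_E(S)$ for polygons $S\subset E$. Therefore
\begin{equation}\label{eq:genus0}
\begin{gathered}
T\text{ has genus zero}\ \Longrightarrow\ \mathcal P(T)\leq\M(T),\\
\emptyset\text{ carries the handles of }T,\text{ and \eqref{eq:H} holds}.
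\end{gathered}
\end{equation}

\subsection{Dual cells and gluing}
Let $\mathcal N\subset\R^n$ be $h$-separated and $Ch$-dense. Its Delaunay cells $\sigma$ are convex polytopes of diameter at most $Ch$. The dual Voronoi face $\sigma^*$ is orthogonal to $\sigma$ and has complementary dimension.

The set $\bigcup_\sigma\sigma^*\times\sigma$ is the graph of the subdifferential of $x\mapsto\max_{p\in\mathcal N}(p\cdot x-|p|^2/2)$. By maximal monotonicity, for $0<\eta<1$ the formula
\[
g_\eta\big((1-\eta)x+\eta s\big):=s,\qquad x\in\sigma^*,\ s\in\sigma,
\]
defines a Lipschitz map on $\R^n$, with $|g_\eta-{\rm id}|\leq Ch$. The sets $(1-\eta)\sigma^*+\eta\sigma$ form the mixed complex of \cite{Ed}. If $f$ is Lipschitz on a finite subcomplex, the graph of $f\circ g_\eta$ is parametrized by $(x,s)\mapsto((1-\eta)x+\eta s,f(s))$. Consequently
\begin{equation}\label{eq:dual}
G_{f\circ g_\eta}\longrightarrow\sum_\sigma\sigma^*\times f(\sigma)\qquad\text{as }\eta\to0,
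\end{equation}
both as currents and as varifolds. In the second case $f(\sigma)$ is counted with its unsigned multiplicity.

\begin{Lemma}[\textbf{Gluing}]\label{lem:glue}
Let $v_k\rightsquigarrow T$ and $z_l\rightsquigarrow T$. Let $U'\Subset U\Subset\Om$ be open, $N=U\setminus\overline{U'}$, and
\[
\lambda>\limsup_k\A(v_k;N)+\limsup_l\A(z_l;N).
\]
For all large $k,l$ there is a locally Lipschitz map $w:\Om\to\B$ with $w=v_k$ on $\overline{U'}$, $w=z_l$ outside $U$, and $\A(w;N)\leq C\lambda$.
\end{Lemma}
\begin{proof}
It suffices to find $w$ along a subsequence of any sequence of pairs $k,l\to\infty$. Take $U'\Subset U''\Subset U$, and $\chi\in C_c^\infty(N;[0,1])$ equal to $1$ near $\partial U''$. Fix a small $h$ and consider the cubic grid $a+h\Z^n$, with $a$ uniformly distributed in $[0,h)^n$. Let $L$ be the union of its cubes which meet $U''$.

Set $f=v_k$ on $L$, and $f=z_l$ on the cells disjoint from $L$. On each remaining cell $\sigma$, by induction on the dimension, let $f$ consist of a shrunken copy of $z_l|_\sigma$ and of a collar joining $z_l|_{\partial\sigma}$ to $f|_{\partial\sigma}$. For almost every $a$, the volumes of all collars can be made to tend to zero. For edges we use short segments. For two-dimensional cells we use the convergence of curves in Lemma \ref{lem:inherit}. For the other cells, $f_\#\cur{\partial\sigma}$ and $z_{l\#}\cur{\partial\sigma}$ both tend to $\partial T_\sigma$ in the flat norm, and Theorem \ref{thm:white} applies.

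For this grid $g_\eta(x)=x+d(x-a)$, where $d$ is periodic and $I+\nabla d$ is diagonal. Its entries $b(x_i-a_i)$ are nonnegative and have mean $1$. Put
\[
g(x)=x+\chi(x)d(x-a),\qquad w=f\circ g.
\]
Since $|d||\nabla\chi|$ is small, all minors of $\nabla g$ are bounded by $C\prod_i(1+b(x_i-a_i))$. For fixed $s$, the map $x\mapsto x+\chi(x)d(s)$ is a diffeomorphism of $N$ close to the identity. Taking $s=x-a$ as a variable, we obtain $\E\,\A(v\circ g;N)\leq C\A(v;N)$ for $v=v_k$ and $v=z_l$, uniformly in $\eta$.

This controls the area of $w$ outside a $Ch$-neighborhood of $\partial U''$. In that neighborhood $g=g_\eta$. By \eqref{eq:dual}, as $\eta\to0$ the area there is bounded by $\sum_\sigma h^{n-\dim\sigma}{\rm vol}(f|_\sigma)$, summed over the nearby cells. Apart from the collars, this sum has expectation at most $C\lambda$ by Fubini's theorem. By Fatou's lemma and Markov's inequality we can choose $a$, and then $\eta$, so that $\A(w;N)\leq C\lambda$. Finally, project $w$ on $\B$.
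\end{proof}

\section{The domain of the relaxed area: Theorem \ref{thm:domain}}\label{sec:domain}
In view of \eqref{eq:infT}, Theorem \ref{thm:domain} follows from the next two propositions, the second being applied with $\Sigma=\Om$.

\begin{Proposition}[\textbf{Lower bound}]\label{prop:lower}
For every $T\in\mathcal T_u$ we have $\mathcal P(T)\leq\Ab(T)$. If $\Ab(T)=\M(T)$, then $T$ has genus zero.
\end{Proposition}
\begin{proof}
Let $v_k\rightsquigarrow T$ with $\A(v_k;\Om)\to\Ab(T)$. Fix a polygon $S$, and let $A_k(x)$ be the area of the graph of $v_k|_{x+S}$. By Lemma \ref{lem:inherit}, after adding collars of vanishing area these graphs span $\Gamma_{x+S}$ and converge to $T|_{x+S}$. So $P(T;x+S)\leq\liminf_kA_k(x)$. Since $\int A_k\,dx\leq\Ha^2(S)\A(v_k;\Om)$, Fatou's lemma gives the first claim.

If $\Ab(T)=\M(T)$, Reshetnyak's theorem gives $\int\psi A_k\,dx\to\int\psi\,\M(T|_{x+S})\,dx$ for every continuous $\psi$ with compact support in $\{x:x+S\subset\Om\}$. By lower semicontinuity and Fatou's lemma, $\liminf_kA_k(x)=\M(T|_{x+S})$ almost everywhere.
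\end{proof}

\begin{Proposition}[\textbf{Upper bound}]\label{prop:upper}
Let $T\in\mathcal T_u$ satisfy $\mathcal P(T)<\infty$, and let $\Sigma$ carry its handles. There are maps $z_l\rightsquigarrow T$ such that the measures $\A(z_l;\cdot)$ converge narrowly to a measure $\beta$ with
\[
\beta(\Om)\leq C\big(\M(T)+\mathcal P(T)\big),\qquad\beta=\pr_\#\|T\|\quad\text{on }\Om\setminus\Sigma.
\]
\end{Proposition}

The proof occupies the rest of this section. Write $T=\vartheta\,\xi\,\Ha^n\mres M$, where $\xi$ is a unit simple $n$-vector and $\vartheta$ is a positive integer.

Let $0<\delta<1$, and let $y_0$ be uniformly distributed in $[0,\delta)^m$. Let $Y$ be the cubic complex with vertices $y_0+\delta\Z^m$, and $Y^k$ its $k$-skeleton. We only use the cubes meeting a fixed large cube containing $\B$, so that all maps below are uniformly bounded. For a $k$-cell $c$, let $c^*$ be the orthogonal $(m-k)$-cube with the same center and side.

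For an integral $k$-current $R$ in $\B$, intersection numbers define almost surely the chain $\sd R=\sum_c(R\cdot c^*)\cur c$. It satisfies (see \cite{Wh2})
\[
\partial\,\sd R=\sd\,\partial R,\qquad\E\,\M(\sd R)\leq\M_1(R),
\]
where $\M_1$ is the sum of the total variations of the coordinate components. The components of $\E\,\sd R$ are those of $R$, convolved with the uniform probability on a cube of side $\delta$. For a $k$-dimensional polytope $\sigma$ and a $k$-cell $c$ put
\[
\sn(\sigma,c):=\sum_{X\in M\cap(\sigma\times c^*)}\vartheta(X)\geq|T_\sigma\cdot c^*|.
\]

We define a map $f$ on vertices and edges. A vertex $p$ goes to the vertex of $Y$ nearest to $u(p)$. An edge goes to the path in $Y^1$ recording the dual $m$-cubes visited by the completed graph over that edge. For a polygon $S$, its \emph{excess} is
\[
\begin{aligned}
e(S):=\inf\big\{\area(\phi):\ &\phi:S\to Y^2\text{ Lipschitz},\ \phi=f\text{ on }\partial S,\\
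&\phi_\#\cur S=\sd T_S\big\}-\M(\sd T_S).
\end{aligned}
\]

\begin{Lemma}[\textbf{Excess}]\label{lem:excess}
We have $\E\,e(S)\leq CP(T;S)$. If $S$ is a unit square and $\psi\geq0$ is bounded and upper semicontinuous, then
\[
\limsup_{\delta,h\to0}\,h^{-2}\int\psi(x)\,\E\,e(x+hS)\,dx\leq C\int_\Sigma\psi\,d\mu.
\]
\end{Lemma}
\begin{proof}
Let $Y^*$ be the union of the duals of the $2$-cells. Its complement deformation retracts on $Y^1$, and $\gamma_S$ is homotopic to $f|_{\partial S}$ in that complement.

Let $\phi$ be a disc in $\B$ spanning $\gamma_S$, and let $\partial R=T_S-\phi_\#\cur{\mathbb D}$. Almost surely $\phi$ meets $Y^*$ at finitely many points, where it is differentiable and crosses the interior of some $c^*$ transversally. Remove small discs around these points and retract the rest of $\phi$ to $Y^1$. Each new boundary loop is homotopic in $Y^1$ to some $\pm\partial c$, and we fill it by $\pm c$. This gives a disc in $Y^2$ with chain $\sd\,\phi_\#\cur{\mathbb D}$. Attach to it, through paths in $Y^1$, the boundary spheres of the cubes of $\sd R$. The result competes for $e(S)$, so the area formula gives
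\begin{equation}\label{eq:e}
\E\,e(S)+\E\,\M(\sd T_S)\leq\area_1(\phi)+C\delta^{-1}\M(R).
\end{equation}
Here $\area_1$ is the area computed with the norm $|\cdot|_1$ on $\Lambda_2\R^m$. Apply \eqref{eq:e} to an optimal sequence $\phi_j$ for $P(T;S)$. The last term tends to zero, and the first claim follows.

Given $\eps>0$, take a smooth norm $F$ with $|\cdot|_1\leq F\leq|\cdot|_1+\eps|\cdot|$, and a constant $C_\eps$ such that $C_\eps|\cdot|-F$ is convex and nonnegative. Lower semicontinuity of this integrand along $\phi_j$, together with \eqref{eq:e}, yields
\begin{equation}\label{eq:e2}
\E\,e(S)\leq\eps P(T;S)+C_\eps\big(P(T;S)-\M(T_S)\big)+\big(\M_1(T_S)-\E\,\M(\sd T_S)\big).
\end{equation}

Now let $S$ be a unit square. Let $\tau$ be the $\Lambda_2\R^m$-valued measure on $Z$ formed by the components of $T$ along $S^\perp\wedge\varepsilon_i\wedge\varepsilon_j$, so that $\pr_\#|\tau|=\sa^S$. The measures $h^{-2}dx\otimes T_{x+hS}$ and $h^{-2}dx\otimes\E\,\sd T_{x+hS}$ are restrictions of mollifications of $\tau$. Their total variations, in either norm, therefore converge narrowly to that of $\tau$. It follows that $h^{-2}\M(T_{x+hS})\,dx\to\sa^S$. Since $\M_1(\E\,\sd R)\leq\E\,\M(\sd R)\leq\M_1(R)$, it also follows that the last bracket in \eqref{eq:e2}, evaluated on $x+hS$, has integral $o(h^2)$.

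The measures $h^{-2}\E\,e(x+hS)\,dx$ are tight by the first claim. Each cluster point is bounded both by $C\mu$ and by $\eps\mu+C_\eps\,\mu\mres\Sigma$, for every $\eps$. Hence it is bounded by $C\mu\mres\Sigma$.
\end{proof}

\begin{Lemma}[\textbf{Cellular maps}]\label{lem:cell}
For almost every translate of a finite polyhedral complex in $\Om$, almost every $y_0$, and every $\kappa>0$, the map $f$ has a Lipschitz extension to the complex with the following properties. It sends each $k$-cell $\sigma$ into $Y^k$, and $f_\#\cur\sigma=\sd T_\sigma$. The multiplicity of $f|_\sigma$ on each $k$-cell $c$ is at most $\sn(\sigma,c)$, except that for $k=2$ it may exceed this bound by a function whose integral over $Y^2$ is at most $e(\sigma)+\kappa$.
\end{Lemma}
\begin{proof}
For $k\leq2$ this follows from the definitions of $f$ and $e$. Let $k\geq3$. Choose a Lipschitz map of $\sigma$ which sends disjoint balls onto the cells of $\sd T_\sigma$, repeated and oriented according to their coefficients, and sends the rest of $\sigma$ into $Y^{k-1}$. Its restriction to $\partial\sigma$ induces the same cycle as $f|_{\partial\sigma}$. Since $Y^{k-1}$ is $(k-2)$-connected, the Hurewicz theorem provides a Lipschitz homotopy between them in $Y^{k-1}$. This homotopy has zero $k$-volume, and we insert it near $\partial\sigma$.
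\end{proof}

Let $M'$ be the set of points of $M$ which have vertical dimension at most one or do not lie above $\Sigma$. Let $M_I$ be the set of points of $M'$ with vertical dimension $|I|$. Varifolds are positive measures on the product of $Z$ with the Grassmannian of $n$-planes, and $\|V\|$ is the projection of $V$ on $Z$.

\begin{Lemma}[\textbf{Staircase approximation}]\label{lem:stair}
There are uniformly bounded Lipschitz maps $w_j$, defined on open sets exhausting $\Om$, such that $G_{w_j}\rightharpoonup T$ and the varifolds of their graphs converge to a varifold bounded by $V=V'+\sum_IV^I$, where:
\begin{itemize}
\item[(i)] $V'$ has mass at most $C\mathcal P(T)$, and is concentrated above $\Sigma$ on planes of vertical dimension two;
\item[(ii)] $\|V^I\|\leq C|\xi_I|\,\|T\|$, and $V^I$ is concentrated on planes of the form $\zeta\wedge\varepsilon_I$, $\zeta\in\Lambda_{n-|I|}\R^n$;
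\item[(iii)] on $M_I$, the varifold $V^I$ has weight $|\xi_I|\,\|T\|$ and plane $\xi_I\wedge\varepsilon_I$.
\end{itemize}
\end{Lemma}
\begin{proof}
We use twice the following fact, which is proved by approximation with continuous functions. The Riemann sums of an integrable function, on a lattice whose random offset has bounded density modulo the lattice, converge in mean to its integral as the mesh tends to zero.

\emph{Step 1: discretization of the target.} For $|I|=k$, let $Y_I^*$ be the union of the duals of the cells parallel to $\varepsilon_I$. Put
\[
\hat\xi_I=\frac{\xi_I}{|\xi_I|},\qquad
\rho_I=\delta^k\,\vartheta\,\frac{|\xi_I|}{|\xi\mres dy_I|}\,\Ha^{n-k}\mres\big(M\cap(\Om\times Y_I^*)\big).
\]
By the coarea formula, for every bounded Borel function $g$ the number $\int g\,d\rho_I$ is a Riemann sum. Its expectation, and its limit in mean as $\delta\to0$, are
\begin{equation}\label{eq:R1}
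\int g\,|\xi_I|\,d\|T\|.
\end{equation}

By the area formula, $\pr_\#\rho_I$ is an $(n-k)$-rectifiable measure whose tangent plane at $\pr(X)$ is spanned by $\xi_I(X)$, for $\rho_I$-almost every $X$. Rectifiable measures of different dimensions are mutually singular. Those of equal dimension have the same tangent planes almost everywhere on their overlap. Hence, almost surely, there is a single Borel field of subspaces of $\R^n$, depending only on $x$, which is spanned by $\xi_I(x,y)$ for $\rho_I$-almost every $(x,y)$ and for every $I$.

\emph{Step 2: choice of frames.} Fix $\eps>0$ and a bounded continuous function $\psi\geq1$ on $\R^n$. For an orthonormal frame $O$ and a unit simple multivector $\zeta$, let $d(O,\zeta)$ be the distance from $\pm\zeta$ to the coordinate multivectors of $O$. Take a finite set of frames $\mathcal O$ such that $\min_{O\in\mathcal O}d(O,\zeta)<\eps$ for every $\zeta$. Place the origin so that the boundaries of the dyadic cubes are $\pr_\#\|T\|$-negligible.

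At almost every point of vertical dimension one, the nonzero $\xi_I$ with $|I|=1$ span the kernel of $\frac{dDu}{d|Du|}(x)$, by \eqref{eq:lift}. This kernel depends only on $x$. So there is a field $O^0:\R^n\to\mathcal O$, constant on the dyadic cubes of some fixed size, with
\[
\sum_{|I|=1}\int_{M_I}d(O^0(x),\hat\xi_I)\,|\xi_I|\,d\|T\|\leq C\eps\M(T).
\]
Choose a compact set $K\subset\Om\setminus\Sigma$ with $\pr_\#\|T\|(\Om\setminus(\Sigma\cup K))<\eps$. Choose a compact neighborhood $K'$ of $K$ with $(\#\mathcal O)\|\psi\|_\infty\,\mu(\Sigma\cap K')<\eps$.

Now fix a small $\delta$, and then a small dyadic size $s$. On the dyadic cubes $Q$ of side $s$ which miss $K$, set $O=O^0$. The others lie in the interior of $K'$. On each of them, let $O$ be a frame in $\mathcal O$ minimizing $\sum_I\int_{Q\times\R^m}d(O,\hat\xi_I)\,d\rho_I$. The field $O$ depends on $y_0$, but has only finitely many possible values as a field. By Step 1, differentiation along dyadic cubes, and dominated convergence in $y_0$, for small $s$ we have
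\begin{equation}\label{eq:align}
\E\sum_I\int_{M_I}d(O(x),\hat\xi_I)\,d\rho_I\leq C\eps(1+\M(T)).
\end{equation}

\emph{Step 3: discretization of the source.} Let $h\ll s$. In each $Q$ take the points of the cubic lattice with mesh $h$ and frame $O|_Q$ whose distance from $\partial Q$ is at least $h$. Translate all these points by a vector $a$, independent of $y_0$ and uniformly distributed in the ball of radius $h^{1/(2n)}$. Apply Lemma \ref{lem:cell} to the Delaunay cells contained in $\Om$.

The limit varifold in \eqref{eq:dual} is bounded by the sum of two parts. The \emph{principal part} consists of the products $\sigma^*\times c$, with multiplicities $\sn(\sigma,c)$. The \emph{excess part} lies on planes of vertical dimension two. Its mass above the dual of a $2$-cell $\sigma$ is at most $Ch^{n-2}(e(\sigma)+\kappa)$, and we take $\kappa$ so small that its contribution is negligible. The limit current is obtained from the principal part by counting the intersections with their signs.

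The cells at distance more than $Ch$ from the boundaries of the cubes $a+Q$ are faces of cubic grids, and so are their duals. We call them regular. There are $O(h^{1-n})$ other cells. For a $k$-cell $\sigma$ of diameter at most $Ch$, the area formula and Lemma \ref{lem:excess} give
\[
\int\E\sum_c\delta^k\sn(x+\sigma,c)\,dx\leq Ch^k\M(T),
\]
and, when $k=2$,
\[
\int\E\,e(x+\sigma)\,dx\leq Ch^2\mathcal P(T).
\]
The density of $a$ is $Ch^{-1/2}$. So the irregular cells contribute an expected mass $O(h^{1/2})$, even after summing over all possible fields $O$.

Consider the excess of the regular cells. Apply Lemma \ref{lem:excess} to the doubles of the cubes on which $O^0$ is constant, with their frames, and to $K'$, with every frame of $\mathcal O$. These data were fixed before $\delta$. Thus, for small $\delta$ and $h$, the expected integral of $\psi$ over the excess part is at most
\begin{equation}\label{eq:exc}
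C\int_\Sigma\psi\,d\mu+C\eps.
\end{equation}

For the principal part, fix $Q$, a set $I$ with $|I|=k$, and a coordinate $(n-k)$-vector $\zeta$ of $O|_Q$. Sum over the regular cells $\sigma\subset a+Q$ with $\sigma^*$ parallel to $\zeta$, and over the cells $c$ parallel to $\varepsilon_I$. By the area formula we again have Riemann sums. For bounded Borel $g$,
\begin{equation}\label{eq:R2}
h^{n-k}\delta^k\sum_{\sigma,c}\ \sum_{X\in M\cap(\sigma\times c^*)}\vartheta(X)g(X)\longrightarrow\int_{Q\times\R^m}g\,|\hat\xi_I\cdot\zeta|\,d\rho_I
\end{equation}
in probability as $h\to0$. If the intersections are counted with signs, the absolute value disappears. Notice that $\sigma^*\times c$ has measure $h^{n-k}\delta^k$, and lies within distance $C(h+\delta)$ of each point $X$ in the inner sum.

\emph{Step 4: conclusion.} Take compact sets $\Sigma_i\subset\Sigma$ with $\mu(\Sigma\setminus\Sigma_i)\leq4^{-i}\mu(\Sigma)$. The function $\psi_\infty=1+\sum_{i\geq1}2^i\chi_{\R^n\setminus\Sigma_i}$ is lower semicontinuous, is infinite outside $\Sigma$, and satisfies $\int_\Sigma\psi_\infty\,d\mu\leq2\mu(\Om)$. Perform the construction with $\eps_j\to0$ and bounded continuous $\psi_j\uparrow\psi_\infty$, choosing $\delta_j,s_j,h_j$ small enough, in this order.

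By \eqref{eq:R1} and \eqref{eq:R2}, the currents tend to $T$ in probability. Split the principal part according to $I$, and according to whether $X\in M_I$. By \eqref{eq:align}, the portion coming from $M_I$ tends in probability to the varifold described in (iii). The weight of the other portion is asymptotically bounded by $C|\xi_I|\,\|T\|\mres(M\setminus M_I)$. With probability at least $1/2$, the integral of $\psi_j$ over the excess part is at most twice \eqref{eq:exc}.

Choose realizations with all these properties and pass to a subsequence. The limit $V'$ of the excess parts satisfies $\int\psi_\infty\,d\|V'\|\leq C\mu(\Om)$, which gives (i). Finally take $w_j=f\circ g_{\eta_j}$ with $\eta_j$ small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
\emph{Step 1: flattening at one point.} Remove from $M'$ an $\Ha^n$-negligible set, so that $\|V\|\mres M'\ll\Ha^n$. At $\Ha^n$-almost every $X\in M'$, the blow-ups of $V$ tend to the product of $\Ha^n$ on the tangent plane of $M$ with a finite measure $V_X$ on the Grassmannian. Write this plane as
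\[
\{(x,Ax+w):x\in H,\ w\in W\},
\]
where $W\subset\R^m$ has dimension $k$, $H\subset\R^n$ has dimension $n-k$, and $A:\R^n\to W^\perp$ is linear. Let $L(x,y)=(x,Ax+\pr_Wy)$, with $\pr_W$ the orthogonal projection on $W$.

The map $L$ fixes the tangent plane, and has zero Jacobian on every plane of vertical dimension greater than $k$. So $V'$ contributes nothing to $L_\#V_X$: either $k\leq1$, or $X$ is not above $\Sigma$ and the density of $V'$ vanishes. The $V^I$ with $|I|>k$ are annihilated. Those with $|I|<k$ have zero density, since $\xi_I(X)=0$.

Let $\sum_{|I|=k}\omega_I\varepsilon_I$ be a unit $k$-vector orienting $W$. For $|I|=k$ we have $\xi_I=\omega_I\zeta$, with a fixed $\zeta$ spanning $H$, and
\[
\Lambda_nL\,(\xi_I\wedge\varepsilon_I)=\omega_I^2\,\xi .
\]
Since $\sum\omega_I^2=1$, property (iii) shows that $L_\#V_X$ is the tangent plane with multiplicity exactly $\vartheta(X)$.

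\emph{Step 2: flattening on $M'$.} Let $\chi\in C_c^\infty(B_1;[0,1])$ equal $1$ on $B_{1-\kappa}$. On $B_r(X)$ put
\[
\Psi(X')=X'+\chi\Big(\frac{X'-X}r\Big)(L-{\rm id})(X'-X).
\]
This map preserves $x$, so it sends graphs to graphs. On the tangent plane its differential is ${\rm id}+\chi(L-{\rm id})$, which is bounded independently of $\kappa$ and fixes $\xi(X)$.

Given $\eps>0$, choose $\kappa=\kappa(X)$ small. For all small $r$, Step 1 shows that $\Psi_\#(V\mres B_r(X))$ has mass $\|T\|(B_r(X))$ and planes $\eps$-close to the tangent plane, up to an error of mass $\eps\|T\|(B_r(X))$. We may also require that $r<\eps$, that $|\Psi-{\rm id}|<\eps$, and that $\xi$ and $\Lambda_n\nabla\Psi\,\xi$ be $\eps$-close to $\xi(X)$ in $\|T\|$-mean on the ball.

Cover $M'$, up to a set of $(\|V\|+\|T\|)$-measure $\eps$, by finitely many disjoint balls of this kind. We take them inside an open set which exceeds $M'$ by measure at most $\eps$. Let $\Psi_\eps$ be the resulting smooth map, equal to the identity outside the balls. If $|T|$ denotes the varifold of $T$, then as $\eps\to0$
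\[
\Psi_{\eps\#}T\rightharpoonup T,\qquad\Psi_{\eps\#}V\rightharpoonup\widetilde V:=|T|\mres M'+V\mres(Z\setminus M').
\]
By Lemma \ref{lem:stair}, the last summand lies above $\Sigma$, on planes of vertical dimension at least two.

Apply $\Psi_\eps$ to the graphs of $w_j$, take a diagonal sequence, and project its values on $\B$. We obtain maps $\tilde z_l$, defined on sets exhausting $\Om$, with $G_{\tilde z_l}\rightharpoonup T$. Their area measures converge weakly* to a measure $\beta$ with $\pr_\#\|T\|\leq\beta\leq\pr_\#\|\widetilde V\|$. Thus $\beta$ has the required properties.

The first identity in \eqref{eq:lift} gives $\tilde z_l\to u$ in $L^1_{\rm loc}$. The integrand $|\xi_{(1)}|$ vanishes on planes of vertical dimension at least two. So every weak* limit of $|\nabla\tilde z_l|\,dx$ is at most $\pr_\#|T_{(1)}|=|Du|$, and hence equals $|Du|$.

\emph{Step 3: extension to $\Om$.} Take open sets $U_1'\Subset U_1\Subset U_2'\Subset U_2\Subset\cdots$ exhausting $\Om$, with $\beta(\overline{U_i}\setminus U_i')<2^{-i}\eps$. For a rapidly increasing sequence $l_i$, join $\tilde z_{l_i}$ to $\tilde z_{l_{i+1}}$ in $U_i\setminus\overline{U_i'}$. This is possible by Lemma \ref{lem:glue}, applied on a relatively compact neighborhood of $\overline{U_i}$ with $|Du|$-negligible boundary. The resulting map on $\Om$ equals $\tilde z_{l_1}$ on $U_1'$. Its area is at most $\beta(\Om)+C\eps$, and its variation is at most $|Du|(\Om)+C\eps$. Let $\eps\to0$, $U_1'\uparrow\Om$ and $l_1\to\infty$.
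\end{proof}

\section{The Plateau formula: Theorem \ref{thm:main}}\label{sec:formula}
By \eqref{eq:genus0} and Propositions \ref{prop:lower} and \ref{prop:upper},
\begin{equation}\label{eq:equiv}
T\in\mathcal T_u\text{ has genus zero}\quad\Longleftrightarrow\quad\Ab(T)=\M(T).
\end{equation}
This gives the inequality $\leq$ in \eqref{eq:main} for every $u$. The limit of a recovery sequence need not have genus zero, so for the opposite inequality we must modify it. We first locate its handles.

\begin{Lemma}[\textbf{Planar completions}]\label{lem:atomic}
Let $D\subset\R^2$ be open. Suppose that two integer rectifiable $2$-currents in $D\times\R^m$ have finite mass, bounded support, no boundary, and the same components of types $(0)$ and $(1)$. Then they differ only above a countable subset of $D$. In particular, for almost every $E$, the nonatomic part of $\sa_E$ does not depend on the completion.
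\end{Lemma}
\begin{proof}
Let $R$ be their difference. For $g\in C_c^1(D)$ we have $\partial(R\mres g)=\pm R\mres dg=0$. By approximation, the part of $R$ above any Borel set relatively compact in $D$ is a cycle. Remove the part above the atoms of $\pr_\#\|R\|$. Locally, what remains is a sum of cycles $R_i$ of arbitrarily small mass, with $\sum\M(R_i)\leq\M(R)$. Its filling mass is at most $C\sum\M(R_i)^{3/2}$, so it vanishes.
\end{proof}

The next proof adapts the method of $BV$ slices of \cite{JS,AK}.

\begin{Lemma}[\textbf{Rectifiability}]\label{lem:rect}
Suppose that $u$ has no diffuse handles, and let $T\in\mathcal T_u$ satisfy $\mathcal P(T)<\infty$. Then the handles of $T$ are carried by a countable union of $C^1$ submanifolds of dimension $n-2$.
\end{Lemma}
\begin{proof}
Fix $\Lambda<\infty$ and a unit square $S$. Use coordinates $x=(x',z)\in\R^2\times\R^{n-2}$ in which the planes $E$ parallel to $S$ are the level sets of $z$. Write $\nu_E=\nu_{\Lambda,E}$, and let $\nu_E^{\rm at}$ be its atomic part.

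\emph{Step 1: $\nu_E\leq\sa_E+\nu_E^{\rm at}$.} Put $\lambda=\sa_E+\alpha_E$. For a square $S'\subset E$ we have $\M(T_{S'})\leq\sa_E(S')$. So \eqref{eq:H} and the isoperimetric inequality give
\[
P_\Lambda(S')\leq\lambda(S')+C\Lambda\,\lambda(S')^{3/2}.
\]
Choose a finite set outside which the atomic part of $\lambda$ has mass less than $\eps$. Subdivide $x+hS$ finely. Use \eqref{eq:dom} on the subsquares meeting this finite set, and the last inequality on the others. Letting the mesh and then $\eps$ tend to zero, we get $P_\Lambda(x+hS)\leq(\sa_E+\nu_E^{\rm at})(x+hS)$ for almost every $x\in E$. The claim follows as $h\to0$.

\emph{Step 2: the atoms lie on countably many graphs.} There is nothing to prove if $n=2$. Let $q_h(x)=P_\Lambda(x+hS)$. Apply \eqref{eq:tri} to the prism between $x+hS$ and $x+b+hS$. Its lateral faces and its interior contribute $O(|b|)$ after integration in $x$. Hence $q_h$ is locally $BV$ in $\{x:x+hS\subset\Om\}$.

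Let $p$ be an atom of $\nu_E$, of mass $\kappa$. For almost every $x\in p+hS$,
\begin{equation}\label{eq:atom}
q_h(x)\geq\kappa-\nu_E\big((x+hS)\setminus\{p\}\big).
\end{equation}
To see this, note that $q_{h'}\leq\kappa+o(1)$ on $p+h'S$ as $h'\to0$, by \eqref{eq:dom}. Its average on that square tends to $\kappa$, because by \eqref{eq:dom} the squares missing $p$ cannot produce an atom at $p$ in the limit. Subdivide $x+hS$ into squares of side $h'$, and let $S'$ be the one containing $p$. Then $P_\Lambda(S')\to\kappa$ in measure as a function of $x$. By \eqref{eq:tri} and \eqref{eq:dom}, $P_\Lambda(S')\leq q_h(x)+\nu_E((x+hS)\setminus\{p\})$. This proves \eqref{eq:atom}.

Take a small rational square $D$ around the first two coordinates $p'$ of $p$, and then a small $h$. By \eqref{eq:dom} and \eqref{eq:atom}, $q_h(\cdot,z)>2\kappa/3$ on $p'+hS$, and $q_h(\cdot,z)<\kappa/3$ on the rest of $D$. Let $g$ be a Lipschitz function equal to $0$ below $\kappa/3$ and to $1$ above $2\kappa/3$, chosen from a fixed countable family. Then
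\[
p'=h^{-2}\int_Dx'\,g(q_h(x',z))\,dx'.
\]
There are countably many such right-hand sides, and each is locally $BV$ in $z$. A $BV$ function agrees with a $C^1$ function outside a set of arbitrarily small measure. So, for almost every $E$, all atoms of $\nu_E$ lie on a fixed countable family of $C^1$ graphs.

\emph{Step 3.} Choose a countable union $\Sigma$ of $C^1$ submanifolds of dimension $n-2$ which maximizes $\mu(\Sigma)$. Since $\nu_\Lambda^S\leq\mu$, Steps 1 and 2 give $\nu_\Lambda^S\leq\sa^S$ outside $\Sigma$, for all $S$ and $\Lambda$. Let $\Lambda\to\infty$.
\end{proof}

We now compress one fixed member of a recovery sequence onto $\Sigma$, so that its area survives in the limit current.

\begin{Proposition}[\textbf{Removal of cancellation}]\label{prop:freeze}
Let $m\geq3$, suppose that $u$ has no diffuse handles, and let $\Ab(T)<\infty$. There are completions $T_j\rightharpoonup T$, supported in $\Om\times\B$, with
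\[
\limsup_j\Ab(T_j)\leq\Ab(T),\qquad\Ab(T_j)-\M(T_j)\to0.
\]
\end{Proposition}
\begin{proof}
Let $v_k\rightsquigarrow T$ realize $\Ab(T)$, with area measures converging weakly* to $\beta'$. By Proposition \ref{prop:lower}, $\mathcal P(T)<\infty$. Let $\Sigma$ be given by Lemma \ref{lem:rect}, and let $z_l,\beta$ be given by Proposition \ref{prop:upper}. Fix $\eps\in(0,1)$. Below, $O(\eps)$ denotes a number, or a current of mass, at most $C(1+\Ab(T))\eps$.

\emph{Step 1: thin tubes.} Choose finitely many disjoint compact sets $K_i\subset\Sigma$, with union $K$, such that $\beta(\Sigma\setminus K)<\eps$. We may assume that, in suitable orthonormal coordinates, $K_i$ lies in a $C^1$ graph $\{x'=g_i(z)\}$ with $|\nabla g_i|\leq\eps$. Let $r_i\geq0$ be compactly supported, $1$-Lipschitz, and positive on the projection of $K_i$. For $0<t\leq1$ set
\[
D_t=\bigcup_i\{|x'-g_i(z)|<t\,r_i(z)\},\qquad D=D_1.
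\]
If the functions $r_i$ and their supports are small enough, the tubes have disjoint closures in $\Om$ and $(\beta+\beta')(\overline D\setminus K)<\eps$. On the $i$-th tube put $\mathsf r(x',z)=(g_i(z),z)$ and $\varrho=|x'-g_i(z)|$. Fix open sets with $K\subset U'\Subset U\Subset D$.

We may assume that $v_k$ is smooth and takes values in a compact subset of the interior of $\B$. We then add to it a small generic linear map. By the parametric form of Sard's theorem, the set of triples $(x',x'',z)$ with $x'\neq x''$ and $v_k(x',z)=v_k(x'',z)$ has dimension at most $n+2-m<n$. Thus $(\mathsf r,v_k)$ is injective on $D$ outside a null set. The mass of
\[
F_k:=(\mathsf r,v_k)_\#\cur{U'}
\]
therefore equals the area of this parametrization.

Let $T^{\rm out}$ be the part of $T$ above $\Om\setminus\overline D$. Since $\mathsf r$ is locally $(1+\eps)$-Lipschitz, lower semicontinuity outside $\overline D$ gives, for large $k$,
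\begin{equation}\label{eq:Fk}
\M(T^{\rm out})+\M(F_k)\leq\Ab(T)+O(\eps).
\end{equation}
Since $\mathsf r$ fixes $K$, every weak cluster point of $T^{\rm out}+F_k$ equals $T+O(\eps)$.

Fix a large $k$. For all large $l$, Lemma \ref{lem:glue} gives a map $w_l$ equal to $v_k$ on $U'$ and to $z_l$ outside $U$, with $\A(w_l;D\setminus U')=O(\eps)$.

\emph{Step 2: compression.} Let $t<1/2$. Define $\theta_1:D\to D_{t/2}$ and $\theta_2:\overline D\setminus D_t\to\overline{D_t}\setminus D_{t/2}$ as follows. Both preserve $z$ and the direction of $x'-g_i(z)$. They change $\varrho$ into
\[
\frac{t\varrho}2\qquad\text{and}\qquad tr_i-\frac{t(\varrho-tr_i)}{2(1-t)},
\]
respectively. These maps are bi-Lipschitz, with $\theta_2={\rm id}$ on $\partial D_t$ and $\theta_2=\theta_1$ on $\partial D$. Moreover,
\begin{equation}\label{eq:theta}
|\nabla\theta_1-\nabla\mathsf r|+|{\rm cof}\,\nabla\theta_1|\leq Ct,\qquad
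|\nabla\theta_2|\leq C,\qquad|{\rm cof}\,\nabla\theta_2|\leq C\frac{tr_i}{\varrho}.
\end{equation}
Hence the following map is locally Lipschitz:
\[
\tilde v_{l,t}=\begin{cases}
z_l&\text{in }\Om\setminus D_t,\\
z_l\circ\theta_2^{-1}&\text{in }D_t\setminus D_{t/2},\\
w_l\circ\theta_1^{-1}&\text{in }D_{t/2}.
\end{cases}
\]
By \eqref{eq:theta} and a change of variables,
\[
\int_{D_t}|\nabla\tilde v_{l,t}|\,dx\leq Ct\,\A(w_l;D)+C\int_D\min\Big\{1,\frac{tr_i}\varrho\Big\}|\nabla z_l|\,dx.
\]
The right-hand side tends to zero as $l\to\infty$ and then $t\to0$. Indeed $|\nabla z_l|\,dx\rightharpoonup|Du|$, and $|Du|$ vanishes on the $(n-2)$-dimensional set $\{\varrho=0\}$. So $\tilde v_{l,t_l}\to u$ strictly if $t_l\to0$ slowly enough. Along a subsequence, $\tilde v_{l,t_l}\rightsquigarrow T'$ for some $T'\in\mathcal T_u$.

\emph{Step 3: the new current.} The graph of $\tilde v_{l,t}$ over $\theta_1(U')$ is parametrized by $(\theta_1,v_k)$. By \eqref{eq:theta}, it tends to $F_k$ and its area tends to $\M(F_k)$. The rest of the graph over $D_t$ is the image, under $C$-Lipschitz maps, of the graph of $w_l$ over $D\setminus U'$ and of the graph of $z_l$ over $D\setminus D_t$.

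For fixed $t$, the set $D_t$ is an open neighborhood of $K$. Thus, if $t_l\to0$ slowly enough, the last two graphs have area $O(\eps)$. Also, the area of $z_l$ outside $D_{t_l}$ is asymptotically at most $\beta(\Om\setminus K)\leq\M(T^{\rm out})+O(\eps)$. We conclude that
\[
T'=T^{\rm out}+F_k+O(\eps),\qquad\Ab(T')\leq\M(T^{\rm out})+\M(F_k)+O(\eps).
\]
The currents $T^{\rm out}$ and $F_k$ are mutually singular. Hence $\Ab(T')\leq\M(T')+O(\eps)$, and $\Ab(T')\leq\Ab(T)+O(\eps)$ by \eqref{eq:Fk}. Let $\eps\to0$, choosing $k$ large enough each time.
\end{proof}

\begin{Proposition}[\textbf{Maps without diffuse handles}]\label{prop:classes}
If $\Ab_{BV}(u;\Om)<\infty$ and $u$ is as in (a) or (b) of Theorem \ref{thm:main}, then $u$ has no diffuse handles.
\end{Proposition}
\begin{proof}
Take $T$ with $\mathcal P(T)<\infty$. By \eqref{eq:dom}, it suffices to prove that $\nu_{0,E}\leq\sa_E$ outside a countable set.

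(a) Almost every $E$ meets the exceptional set in a countable set, so we may work locally outside it.

Suppose that $u$ is of class $W^{1,2}$. The mollifications of $u|_E$ converge in $W^{1,2}(S)$ and, along a subsequence, in $W^{1,2}(\partial S)$ for almost every translate of a polygon $S\subset E$. Adding collars, we see that
\begin{equation}\label{eq:W12}
\begin{gathered}
\text{the graph of }u|_S\text{ is a limit of discs spanning }\Gamma_S,\\
\text{with convergence of the areas.}
\end{gathered}
\end{equation}
So $\nu_{0,E}$ is bounded by the area swept by $u|_E$. Apply Lemma \ref{lem:atomic} to $T|_E$ and the graph of $u|_E$.

Suppose that $u$ is Lipschitz on both sides of a $C^1$ graph. Translate one side slightly, and interpolate linearly between the traces in the resulting layer. These maps converge strictly. Their graphs have parametrizations converging in $W^{1,\infty}$ to a map which is injective almost everywhere on the set where its Jacobian is nonzero. By \eqref{eq:equiv} their limit is a local completion of genus zero, and Lemma \ref{lem:atomic} applies again.

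(b) The curves $\gamma_S$ lie in a fixed set $\mathcal C$, which is a $C^1$ curve or a finite union of segments. This set is a Lipschitz retract of its $C\delta$-neighborhood for some $\delta>0$.

Suppose that $P(u;S)$ is smaller than a suitable multiple of $\delta^2$. As in the proof of Lemma \ref{lem:excess}, some disc spanning $\gamma_S$ misses $Y^*$ for some $y_0$. The retraction of $\gamma_S$ to $Y^1$ is then null-homotopic in $Y^1$. It is therefore null-homotopic in the subgraph which it meets, since inclusions of graphs are injective on fundamental groups. It follows that $\gamma_S$ is null-homotopic in the $C\delta$-neighborhood of $\mathcal C$, hence in $\mathcal C$, and so $P(u;S)=0$.

Thus the positive values of $P(u;\cdot)$ are bounded away from zero. By \eqref{eq:dom}, $\nu_{0,E}$ vanishes near every point which is not an atom.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
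The inequality $\leq$ follows from \eqref{eq:equiv}. In particular, if the right-hand side of \eqref{eq:main} is finite then so is the left-hand side, and $u$ has no diffuse handles by \eqref{eq:genus0}.

Conversely, suppose that $u$ has no diffuse handles and that $\Ab_{BV}(u;\Om)<\lambda<\infty$. Let $\mathcal K_0$ be the set of completions supported in $\Om\times\B$ with $\Ab(T)<\lambda$. It is nonempty by \eqref{eq:infT}. Its weak closure $\mathcal K$ is a compact metrizable subset of $\mathcal T_u$. The mass is lower semicontinuous on $\mathcal K$, so by Baire's theorem it has a continuity point $T^*$ there.

Proposition \ref{prop:freeze} and a diagonal argument give $T_j\in\mathcal K_0$ with $T_j\rightharpoonup T^*$ and $\Ab(T_j)-\M(T_j)\to0$. Therefore
\[
\Ab(T^*)\leq\liminf_j\Ab(T_j)=\lim_j\M(T_j)=\M(T^*)\leq\lambda.
\]
By \eqref{eq:equiv}, $T^*$ has genus zero. Letting $\lambda\downarrow\Ab_{BV}(u;\Om)$ proves \eqref{eq:main}. Cases (a) and (b) follow from Proposition \ref{prop:classes}.
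\end{proof}

\section{An application to sphere-valued singular maps}\label{sec:spheres}
\emph{Proof of Theorem \ref{thm:spheres}: lower bound.} Let $v_k\to u$ in $L^1$, with bounded areas. We may project the maps on the closed unit ball, and pass to a subsequence which realizes the lower limit of the areas and whose graphs converge to a Cartesian current $T$. By the structure theorem for Cartesian currents \cite[Vol. I, Chapter 4]{GMS}, $T=G_u+H$ with $\M(T)=\A(u;\Om)+\M(H)$. Here $\partial H=-\mathbb P_u\times\cur{\Sph^{m-1}}$.

Write $y=r\theta$ with $r>0$ and $\theta\in\Sph^{m-1}$, and slice $H$ by $\theta$. Slicing commutes with the boundary. So, up to sign, almost every slice $R_\theta$ competes in \eqref{eq:spheres}. The coarea factor of $\theta$ is at most $r^{1-m}$, whence
\[
\M(H)\geq\int_{\Sph^{m-1}}\int r^{m-1}\,d\|R_\theta\|\,d\Ha^{m-1}(\theta).
\]
Thus $\Ab_{L^1}(u;\Om)$, and therefore $\Ab_{BV}(u;\Om)$, is at least the right-hand side of \eqref{eq:spheres}.\qed

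\medskip
\emph{Proof of Theorem \ref{thm:spheres}: upper bound.} Let $R$ be a competitor with finite integral. Let $H$ be the image of $\pm R\times\cur{\Sph^{m-1}}$ under $(x,r,\theta)\mapsto(x,r\theta)$. Then
\[
\M(H)=m\omega_m\int r^{m-1}\,d\|R\|.
\]
Choose the sign so that $T=G_u+H$ has no boundary away from $\{y=0\}$.

For almost every $t\in(0,1)$, the boundary of $T\mres\{|y|>t\}$ is $\pm R_t\times\cur{\partial B_t}$, where $R_t$ is the slice of $R$ at $r=t$. By Stokes' theorem in $y$, its action on a test form is $O(t^m\M(R_t))$. Since $\int_0^1t^{m-1}\M(R_t)\,dt<\infty$, this tends to zero along a sequence $t\to0$. Hence $\partial T=0$. The tangent planes of $H$ have vertical dimension at least $m-1\geq2$, so $T\in\mathcal T_u$.

If $m\geq4$, the slices of $H$ over polygons vanish, and $T$ has genus zero by \eqref{eq:W12}. If $m=3$, these slices are countable sums of round spheres, whose areas add up to the mass of the slice. Attach more and more of these spheres, through arcs, to the discs in \eqref{eq:W12}. This shows again that $T$ has genus zero. Theorem \ref{thm:main} gives $\Ab_{BV}(u;\Om)\leq\A(u;\Om)+\M(H)$, and \eqref{eq:spheres} follows.

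For the vortex map, $\mathbb P_{u_V}=\pm\delta_0$. Let $d(x,r)$ be the distance to $\partial B_\ell\times(0,\infty)$ for the length element $r^{n-1}\sqrt{|dx|^2+dr^2}$. This function tends to zero as $r\to0$ or $|x|\to\ell$. Testing $\partial R$ with $(d-\eps)^+$ shows that every competitor costs at least $d(0,1)$, and paths give the opposite inequality. It is enough to consider radial paths in $\{r\leq1\}$ along which $|x|$ is nondecreasing. These can be approximated by graphs $r=r(|x|)$, which gives the last formula of the theorem.\qed

\begin{thebibliography}{99}
\bibitem{AD} E. Acerbi and G. Dal Maso, {\it New lower semicontinuity results for polyconvex integrals}, Calc. Var. Partial Differential Equations {\bf 2} (1994), 329--371.

\bibitem{Al} F. J. Almgren, {\it Existence and regularity almost everywhere of solutions to elliptic variational problems among surfaces of varying topological type and singularity structure}, Ann. of Math. {\bf 87} (1968), 321--391.

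\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, ``Functions of Bounded Variation and Free Discontinuity Problems'', Oxford University Press, 2000.

\bibitem{AK} L. Ambrosio and B. Kirchheim, {\it Currents in metric spaces}, Acta Math. {\bf 185} (2000), 1--80.

\bibitem{BCS} G. Bellettini, S. Carano and R. Scala, {\it The relaxed area of $\Sph^1$-valued singular maps in the strict $BV$-convergence}, arXiv:2305.10584.

\bibitem{BCS2} G. Bellettini, S. Carano and R. Scala, {\it Relaxed area of graphs of piecewise Lipschitz maps in the strict $BV$-convergence}, Nonlinear Anal. {\bf 239} (2024), 113424.

\bibitem{Ca} S. Carano, {\it Relaxed area of $0$-homogeneous maps in the strict $BV$-convergence}, arXiv:2306.09997.

\bibitem{CM} S. Carano and D. Mucci, {\it Strict $BV$ relaxed area of Sobolev maps into the circle: the high dimension case}, arXiv:2311.18777.

\bibitem{CS} M. Caroccia and R. Scala, {\it On the singular planar Plateau problem}, arXiv:2402.13050.

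\bibitem{Ed} H. Edelsbrunner, {\it Deformable smooth surface design}, Discrete Comput. Geom. {\bf 21} (1999), 87--115.

\bibitem{Fe} H. Federer, ``Geometric Measure Theory'', Springer, 1969.

\bibitem{GMS} M. Giaquinta, G. Modica and J. Sou\v cek, ``Cartesian Currents in the Calculus of Variations'', Vols. I and II, Springer, 1998.

\bibitem{JJ} R. L. Jerrard and N. Jung, {\it Strict convergence and minimal liftings in $BV$}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 134} (2004), 1163--1176.

\bibitem{JS} R. L. Jerrard and H. M. Soner, {\it Functions of bounded higher variation}, Indiana Univ. Math. J. {\bf 51} (2002), 645--677.

\bibitem{Mu} D. Mucci, {\it Strict convergence with equibounded area and minimal completely vertical liftings}, Nonlinear Anal. {\bf 221} (2022), 112943.

\bibitem{MS} D. Mucci and R. Scala, {\it Explicit formulas of strict $BV$ relaxed energies for polyconvex functionals with linear growth}, arXiv:2608.03821.

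\bibitem{Nie} Z. Nie, {\it On the minimum area of null homotopies of curves traced twice}, arXiv:1412.0101.

\bibitem{Sc} R. Scala, {\it On the relaxation of polyconvex functionals with linear growth under strict convergence in $BV$}, arXiv:2508.11041.

\bibitem{Wh1} B. White, {\it Existence of least-area mappings of $N$-dimensional domains}, Ann. of Math. {\bf 118} (1983), 179--185.

\bibitem{Wh2} B. White, {\it The deformation theorem for flat chains}, Acta Math. {\bf 183} (1999), 255--271.
\end{thebibliography}
\end{document}
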